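\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\lp}{\operatorname{loop}}
\numberwithin{equation}{section}

\begin{document}
\title{$T$-systems of classical type and double dimers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the $T$-systems of types $A_r$, $B_r$, $C_r$, $D_r$ and $G_2$, with coefficients, for initial data on an arbitrary stepped surface. Every value of the solution is a dimer or double-dimer partition function on a planar graph, in general not bipartite, which is read off from the surface. This extends the theorem of Speyer and Di Francesco for type $A$. Distinct configurations give distinct Laurent monomials, so every coefficient of the solution is an explicit power of $2$. We also solve these systems in the presence of a wall. As a consequence we obtain all monomials and multiplicities in the $q$-characters of the Kirillov--Reshetikhin modules of these types.
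\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kuniba, Nakanishi and Suzuki \cite{KNS} attached to each simple Lie algebra a discrete evolution equation called its $T$-system. In type $A$ this is the octahedron recurrence, which Speyer solved by perfect matchings \cite{Sp}. Di Francesco \cite{DF} used a flat connection to express the solution, for initial data on any stepped surface, as a dimer partition function on the graph dual to the shadow of the point considered. The type $A$ theory now also covers walls \cite{Hen,DFK}, principal coefficients \cite{Vi}, general plabic graphs and fences \cite{MS,CL}, and higher dimer covers \cite{BCG}.

Less is known in the other types. The evolution is a sequence of cluster mutations, so the solution is a Laurent polynomial with positive coefficients \cite{LS}. Its coefficients can be written as Euler characteristics of quiver Grassmannians, as is done for $q$-characters in \cite{HL}. The explicit positive formulas that we know of concern special situations. Yang \cite{Ya} treats cluster algebras of finite classical type by paths, and Musiker and Wright \cite{MW} treat those of finite type $D$ by mixed dimers. An algorithm for the minors occurring in Berenstein--Kazhdan functions is given in \cite{KKN}. For one particular solution, the $q$-characters, there are path formulas in types $A$ and $B$ \cite{MY} and for the fundamental modules of types $C$ and $D$ \cite{Ja,TDL}. There are also the positive expansions of Jacobi--Trudi determinants of types $C$ and $D$ due to Nakai and Nakanishi \cite{NN}.

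The purpose of this paper is to extend the main theorem of \cite{DF} to all classical types and to $G_2$, keeping the initial data arbitrary. Our main result is Theorem \ref{main}. It gives the solution at any point in the form
\[
T=\sqrt{t_Lt_R}\;\sum_C 2^{\lp(C)}\wt(C),
\]
where $t_L,t_R$ are two initial values, $C$ runs over dimer or double-dimer configurations of an explicit planar graph, and $\wt(C)$ is a product of local face weights. In the double-dimer case all loops must have even length and all paths must cross the graph from left to right. No two configurations give the same monomial. Type $B$ turns out to require only the bipartite graphs familiar from type $A$. Non-bipartite graphs and double dimers enter in types $C$, $D$ and $G_2$. Types $E$ and $F$ are not covered.

We then impose the boundary condition of representation theory, a wall on which $T=1$. The same model solves this problem for arbitrary initial data, with a different boundary condition on the left side of the graph (Theorem \ref{wall}). A special choice of initial data gives the $q$-character of every Kirillov--Reshetikhin module of the above types, and shows that all its multiplicities are powers of $2$ (Corollary \ref{qchar}).

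In Section 2 we put all the systems in a common form and solve them by a flat connection, following the method of \cite{DF} but working in the spin representation and its tensor square. Section 3 turns the matrix solution into a dimer model. Signs appear in the tensor square, and the main step is to cancel them. Section 4 deals with the wall, and Section 5 contains concluding remarks.

\section{$T$-systems and a flat connection}

\subsection{Definitions}

Let $\Delta$ be either the Dynkin diagram $A_{n-1}$, with nodes $1,\dots,n-1$ along a path, or the diagram $D_n$ ($n\ge3$), which has one more node $n$ attached to $n-2$. We call the nodes \emph{colors} and write $b\sim c$ for adjacency.

For each color $b$ choose two locally finite sets $P_b,Q_b\subset\R$, unbounded in both directions, with $P_b\cap P_c=Q_b\cap Q_c=\emptyset$ whenever $b\sim c$. An element of $P_b$ is a \emph{$U$-letter} of color $b$, and an element of $Q_b$ is a \emph{$V$-letter} of color $b$. A letter remembers its type and its color. Each letter $\ell$ carries a coefficient $\lambda_\ell$.

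The lines $x=p$ ($p\in P_b$) and $y=q$ ($q\in Q_b$) cut the plane into rectangles, the \emph{cells} of color $b$. The unknown $T_b(x,y)$ is constant on each such cell. At each \emph{vertex} $(p,q)\in P_b\times Q_b$ we impose
\begin{equation}\label{tsys}
T_b(p^+,q^+)\,T_b(p^-,q^-)=T_b(p^+,q^-)\,T_b(p^-,q^+)+\lambda_p\lambda_q\prod_{c\sim b}T_c(p,q).
\end{equation}
Relations of this shape occur for generalized minors \cite{FZ,GLS} and for quantum affine algebras \cite{KKOP}. We take all variables to be positive reals. This allows square roots and loses nothing, since our final formulas are identities of rational functions.

The $T$-systems of \cite{KNS} are obtained by taking $\lambda_\ell=1$, $Q_b=P_b$, and the following data. The unfolding used in the last three rows is that of \cite{OS,FO,KKOP}. The number $H$ is needed only in Section 4.
\begin{equation}\label{table}
\begin{array}{c|c|l|c}
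\text{type}&\Delta&\text{letters}&H\\ \hline
A_r&A_r&P_b=b+2\Z&r+1\\
D_r&D_r&P_b=b+2\Z\ (b<r),\quad P_r=P_{r-1}&2r-2\\
B_r&A_{2r-1}&P_b=2b+4\Z,\ P_{2r-b}=P_b+2\ (b<r),\quad P_r=1+2\Z&4r-2\\
C_r&D_{r+1}&P_b=b+2\Z\ (b<r),\quad P_r=r+4\Z,\quad P_{r+1}=P_r+2&2r+2\\
G_2&D_4&P_2=2\Z,\quad P_1=1+6\Z,\quad P_3=3+6\Z,\quad P_4=5+6\Z&12
\end{array}
\end{equation}
Here $P_b$ is a progression, of step $2d_b$ say. Let $\bar b$ be the node of the original diagram corresponding to $b$: we identify $b$ with $2r-b$ in type $B_r$, $r$ with $r+1$ in type $C_r$, and $1,3,4$ in type $G_2$. Denote by $T^{(\bar b)}_m(u)$ the value on the cell of color $b$ with center $(u+md_b,u-md_b)$. Then \eqref{tsys} becomes
\[
T^{(\bar b)}_m(u+d_b)\,T^{(\bar b)}_m(u-d_b)=T^{(\bar b)}_{m+1}(u)\,T^{(\bar b)}_{m-1}(u)+\prod_{c\sim b}T_c(u+md_b,u-md_b).
\]
For instance, in type $C_r$ with $b=r-1$, the last term is
\[
T^{(r-2)}_{2l}(u)\,T^{(r)}_l(u-1)\,T^{(r)}_l(u+1)\qquad\text{or}\qquad T^{(r-2)}_{2l+1}(u)\,T^{(r)}_l(u)\,T^{(r)}_{l+1}(u),
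\]
according as $m=2l$ or $m=2l+1$. The system of \cite{KNS} is a union of independent translates in $u$ of this one. As in \cite{DF}, we let $m$ range over $\Z$ until Section 4. In types $A$ and $D$, with $T_{b,j,k}=T^{(b)}_j(k)$, we have the familiar form
\begin{equation}\label{laced}
T_{b,j,k+1}T_{b,j,k-1}=T_{b,j+1,k}T_{b,j-1,k}+\prod_{c\sim b}T_{c,j,k}.
\end{equation}

\subsection{Initial data}\label{initial}

A \emph{staircase} of color $b$ is a bi-infinite path of cells of color $b$, with steps to the right or down, which crosses all the lines of that color. Equivalently, it is a $\Z$-indexed list of all letters of color $b$ in which the $U$-letters increase and the $V$-letters decrease. The vertex $(p,q)$ is \emph{below} the staircase if $p$ comes before $q$, and \emph{above} it otherwise.

\begin{defn}\label{stepped}
A \emph{stepped surface} consists of one staircase of each color, subject to the following condition. If a vertex $(p,q)$ of color $b$ is below its staircase, then so is every vertex $(p',q')$ of color $c\sim b$ with $p'<p$ and $q'<q$. \emph{Initial data} are arbitrary values of $T$ on the cells of these staircases.
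\end{defn}

For \eqref{laced}, a staircase is a path $(j,k_{b,j})_{j\in\Z}$ with $|k_{b,j+1}-k_{b,j}|=1$. The condition says that $|k_{b,j}-k_{c,j}|=1$ for $b\sim c$, as in \cite{DF}. We have also required infinitely many up and down steps in both directions. This is harmless. A value determined by the data uses a finite part of the surface, and we may cut the surface off far away by two flat surfaces.

The initial data determine a unique solution. Indeed, a cell off the surface either has its southwest corner above the surface or has its northeast corner below it. In the first case we compute its value from the equation at the southwest corner, which involves only cells on or above the surface. The recursion terminates because a quadrant $\{p\le p_0,\ q\le q_0\}$ contains finitely many vertices above the surface. The second case reduces to the first by $(x,y)\mapsto(-x,-y)$, so we only consider cells above the surface.

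A \emph{word} is a $\Z$-indexed list of all the letters in which any two $U$-letters of equal or adjacent colors come in increasing order, and any two such $V$-letters come in decreasing order.

\begin{lemma}\label{words}
Every stepped surface is obtained from a word by restricting it to each color.
\end{lemma}

\begin{proof}
Since $\Delta$ is a tree, we can insert the colors one at a time so that each new color $c$ has exactly one neighbor $b$ already inserted. Number the cells of the staircase of color $b$ by $\Z$. For a letter $\ell$ of color $c$, the cells of this staircase met by the line of $\ell$ form a finite nonempty interval $I(\ell)$.

We claim that $\min I(\ell)\le\max I(\ell')$ whenever $\ell$ precedes $\ell'$ in the staircase of color $c$. This is clear for two letters of the same type. Suppose that it fails for a $U$-letter $\ell=p$ and a $V$-letter $\ell'=q$. Then the staircase of color $b$ crosses some $q'<q$ before it crosses some $p'<p$. So $(p',q')$ is above the surface while $(p,q)$ is below, contradicting Definition \ref{stepped}. If it fails for $\ell=q$ and $\ell'=p$, we find in the same way $p'>p$ and $q'>q$ with $(p',q')$ below and $(p,q)$ above, again a contradiction.

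Let $g(\ell)$ be the maximum of $\min I(\ell'')$ over all $\ell''$ up to and including $\ell$. By the claim, $g(\ell)$ exists and lies in $I(\ell)$. The function $g$ is nondecreasing, and its fibers are finite because a cell meets finitely many lines. Insert the letters with $g(\ell)=i$, in their order, just after the letter of color $b$ that leads into cell $i$.
\end{proof}

At each gap of a word, each color has a current cell. We call the value of $T$ on it the current \emph{label} of that color. Crossing a letter changes only the cell of its own color. The following moves transform words into words:
\begin{itemize}
\item[(M1)] exchange a $V$-letter and a $U$-letter that are consecutive and have different colors;
\item[(M2)] replace consecutive letters $q\,p$ of the same color $b$, of types $V$ and $U$, by $p\,q$.
\end{itemize}
The move (M2) is a mutation. It replaces the cell $(p^-,q^-)$ by $(p^+,q^+)$. By the definition of a word, the current cell of a color $c\sim b$ at that place is the one containing $(p,q)$. So if the three successive labels of color $b$ change from $t,z,t'$ to $t,z',t'$, and $\pi$ is the product of the current labels of the colors adjacent to $b$, then \eqref{tsys} reads
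\begin{equation}\label{exchange}
zz'=tt'+\lambda_p\lambda_q\pi .
\end{equation}

\subsection{Matrix solution}

Let $S=(\R^2)^{\otimes n}$, with orthonormal basis $|\sigma\rangle$, $\sigma\in\{0,1\}^n$. Let $\psi_i^+$ change $\sigma_i$ from $0$ to $1$ and kill $|\sigma\rangle$ if $\sigma_i=1$. Let $\psi_i^-$ be its transpose. Operators at different sites commute. Put
\[
e_b=\psi_b^+\psi_{b+1}^-\quad(b<n),\qquad e_n=\psi^+_{n-1}\psi^+_n,\qquad f_b=e_b^{\,T},\qquad h_b=[e_b,f_b].
\]
The operator $h_b$ is diagonal, with eigenvalue $h_b(\sigma)=\sigma_b-\sigma_{b+1}$ for $b<n$ and $h_n(\sigma)=\sigma_{n-1}+\sigma_n-1$. If $(C_{bc})$ is the Cartan matrix of $\Delta$, then
\[
[h_b,e_c]=C_{bc}e_c,\qquad[h_b,f_c]=-C_{bc}f_c,\qquad[e_b,f_c]=0\quad(b\ne c).
\]
For the last relation, note that if $e_b$ and $f_c$ share a site then they have a common factor $\psi_i^\pm$, so both products vanish. Under each triple $(e_b,f_b,h_b)$, the space $S$ is a sum of representations of $SL_2$ of dimensions one and two.

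Consider a letter of color $b$ and coefficient $\lambda$ in a word. Let $t$ and $t'$ be the labels of color $b$ on its left and right, and let $\pi$ be the product of the current labels of the adjacent colors. According to its type, we attach to the letter the matrix
\begin{equation}\label{UV}
\begin{aligned}
U_b(t,t',\pi)&=t'^{\,h_b/2}\,(1+\lambda\sqrt\pi\,f_b)\,t^{-h_b/2},\\
V_b(t,t',\pi)&=t'^{\,-h_b/2}\,(1+\lambda\sqrt\pi\,e_b)\,t^{h_b/2}.
\end{aligned}
\end{equation}
These are the images of the elements
\[
\frac1{\sqrt{tt'}}\begin{pmatrix}t'&0\\ \lambda\sqrt\pi&t\end{pmatrix},\qquad
\frac1{\sqrt{tt'}}\begin{pmatrix}t&\lambda\sqrt\pi\\0&t'\end{pmatrix}
\]
of the group $SL_2$ of color $b$. To a finite segment of a word we attach the product $M$ of the matrices of its letters, from left to right.

\begin{lemma}\label{flat}
The matrix $M$ is unchanged by moves \textup{(M1)} and \textup{(M2)} inside the segment.
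\end{lemma}

\begin{proof}
For (M2) we compute in $SL_2$. By \eqref{exchange},
\[
V_b(t,z,\pi)\,U_b(z,t',\pi)=\frac1{\sqrt{tt'}}\begin{pmatrix}z'&\lambda_q\sqrt\pi\\ \lambda_p\sqrt\pi&z\end{pmatrix}=U_b(t,z',\pi)\,V_b(z',t',\pi).
\]
For (M1), let $q$ have color $b$ and labels $t,t'$, and let $p$ have color $c$ and labels $z,z'$. If $b\not\sim c$, the two matrices commute and their arguments do not change. If $b\sim c$, let $\pi_b$ and $\pi_c$ be the products of the labels of the remaining neighbors of $b$ and of $c$. We must compare
\[
V_b(t,t',z\pi_b)\,U_c(z,z',t'\pi_c)\qquad\text{and}\qquad U_c(z,z',t\pi_c)\,V_b(t,t',z'\pi_b).
\]
Move the diagonal factors outwards and use $[e_b,f_c]=0$. Both products become
\[
t'^{\,-h_b/2}z'^{\,h_c/2}\bigl(1+\lambda_q\sqrt{zz'\pi_b}\,e_b\bigr)\bigl(1+\lambda_p\sqrt{tt'\pi_c}\,f_c\bigr)t^{h_b/2}z^{-h_c/2}.\qedhere
\]
\end{proof}

Now fix the color $a$ of the value to be computed. Define the number of \emph{layers} $\nu$ and a weight $\omega\in\R^n$ by
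\[
\begin{array}{lll}
\nu=2,&\omega=(1,\dots,1,0,\dots,0),&\text{if $\Delta=D_n$ and $a\le n-2$},\\[2pt]
\nu=1,&\omega=(\tfrac12,\dots,\tfrac12,-\tfrac12,\dots,-\tfrac12),&\text{otherwise},
\end{array}
\]
where in both cases the first value is repeated $a$ times. A matrix $M$ acts on $S^{\otimes\nu}$ by $M^{\otimes\nu}$, and $e_b,f_b,h_b$ act by the Leibniz rule.

For $\gamma\in\R^n$ put $h_b(\gamma)=\gamma_b-\gamma_{b+1}$ for $b<n$ and $h_n(\gamma)=\gamma_{n-1}+\gamma_n$. Thus $h_b(\omega)=\delta_{ab}$. The Weyl group $W$ of $\Delta$ is generated by the reflections $s_b\gamma=\gamma-h_b(\gamma)\alpha_b$. For $b<n$, $s_b$ exchanges $\gamma_b$ and $\gamma_{b+1}$, while $s_n$ exchanges and negates the last two coordinates.

For $\gamma\in W\omega$ we define a unit vector $v_\gamma\in S^{\otimes\nu}$ on which $h_b$ acts by $h_b(\gamma)$. If $\nu=1$, it is $|\sigma\rangle$ with $\sigma_i=\gamma_i+\frac12$. If $\nu=2$, group the two layers site by site. Then $v_\gamma$ is the tensor product over the sites $i$ of
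\begin{equation}\label{vectors}
|11\rangle\ \text{ if }\gamma_i=1,\qquad|00\rangle\ \text{ if }\gamma_i=-1,\qquad\frac{|01\rangle+\eta_i|10\rangle}{\sqrt2}\ \text{ if }\gamma_i=0,
\end{equation}
where $\eta_i=(-1)^{\#\{j>i\,:\,\gamma_j=0\}}$. The signs $\eta_i$ alternate along the zeros of $\gamma$, and the last one is $+1$.

\begin{lemma}\label{extremal}
If $k=h_b(\gamma)\ge0$, then $e_bv_\gamma=0$ and $f_b^kv_\gamma/k!=v_{s_b\gamma}$. Consequently $f_bv_\gamma=0$ whenever $h_b(\gamma)\le0$.
\end{lemma}

\begin{proof}
The last statement follows from the others by $\mathfrak{sl}_2$ theory. These are immediate if $\nu=1$, or if $\gamma$ is nonzero at both sites on which $e_b$ acts.

Suppose that $\gamma$ vanishes at exactly one of the two sites. Then $k=1$, the state at the other site is killed by $e_b$ in both layers, and $f_b$ moves the zero to the other site. For $b<n$ it carries the state $|01\rangle+\eta|10\rangle$ along unchanged. For $b=n$ it also exchanges $|01\rangle$ and $|10\rangle$, but this zero is then the last one, so $\eta=1$.

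Suppose that $\gamma$ vanishes at both sites, so that $k=0$ and the two signs satisfy $\eta'=-\eta$. On these sites, $e_bv_\gamma$ is proportional to $(\eta+\eta')|11\rangle|00\rangle$ if $b<n$, and to $(1+\eta\eta')|11\rangle|11\rangle$ if $b=n$. Both vanish.
\end{proof}

Let $(p_0,q_0)$ be a vertex of color $a$ above a stepped surface, and choose any word for the surface. The \emph{shadow} of this vertex is the segment of the word which begins with $q_0$ and ends with $p_0$. All its labels are initial values. Let $t_L$ and $t_R$ be the labels of color $a$ at its left and right ends.

\begin{thm}\label{matrix}
If $M$ is the matrix of the shadow, then
\[
T_a(p_0^+,q_0^+)=\sqrt{t_Lt_R}\;\langle v_\omega|M|v_\omega\rangle .
\]
\end{thm}

\begin{proof}
By Lemma \ref{flat} we may move all $U$-letters of the shadow to the left of all its $V$-letters. Then $p_0$ is the last $U$-letter and $q_0$ is the first $V$-letter. The label of color $a$ between them is $T=T_a(p_0^+,q_0^+)$. By Lemma \ref{extremal}, $e_b|v_\omega\rangle=0$ and $\langle v_\omega|f_b=0$ for all $b$. Hence each $U_b$ multiplies $\langle v_\omega|$ by $(t'/t)^{\delta_{ab}/2}$, and each $V_b$ multiplies $|v_\omega\rangle$ by $(t/t')^{\delta_{ab}/2}$. The two products telescope to $\sqrt{T/t_L}$ and $\sqrt{T/t_R}$.
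\end{proof}

For $\nu=2$ this formula is not yet positive, because of the signs in \eqref{vectors}.

\section{$T$-systems and dimers}

\subsection{Network interpretation}

We associate a planar graph $G$ to a segment $\ell_1\cdots\ell_N$ of a word. Draw $n$ horizontal lines, numbered from top to bottom. Line $i$ is the path with successive vertices
\[
L_i,\ \circ_{i,1},\ \bullet_{i,1},\ \circ_{i,2},\ \bullet_{i,2},\ \dots,\ \circ_{i,N},\ \bullet_{i,N},\ R_i .
\]
We call $L_i$ and $R_i$ \emph{terminals}. The letter $\ell_s$ contributes one more edge, its \emph{rung}, in column $s$:
\[
\begin{array}{c|c|c}
&\text{color }b<n&\text{color }n\\ \hline
V\text{-letter}&\{\bullet_{b,s},\ \circ_{b+1,s}\}&\{\bullet_{n-1,s},\ \bullet_{n,s}\}\\
U\text{-letter}&\{\circ_{b,s},\ \bullet_{b+1,s}\}&\{\circ_{n-1,s},\ \circ_{n,s}\}
\end{array}
\]
Only the rungs of color $n$ fail to join a white vertex to a black one.

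The rungs of color $b$ lie in the strip between lines $b$ and $b+1$, or between lines $n-1$ and $n$ if $b=n$. They cut this strip into pieces, which we call the \emph{faces of color $b$}. We regard a face as a set of vertices. It includes the endpoints of the rungs that bound it, and the first and last faces include the terminals of the strip on their side. In type $D_n$, the faces of colors $n-1$ and $n$ are two overlapping subdivisions of the same strip.

Each face $F$ corresponds to a cell and inherits its label $t_F$. Let $\rho(F)\in\{0,1,2\}$ be the number of rungs of its own color that bound it.

A \emph{$\nu$-fold dimer configuration} is a multiset $C$ of edges which covers each non-terminal vertex exactly $\nu$ times. Let $N_s$ be the multiplicity in $C$ of the rung of $\ell_s$. Let $\out_C(F)$ be the number of edges of $C$, with multiplicity, that have exactly one endpoint in $F$. We set
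\begin{equation}\label{weight}
\wt(C)=\prod_{s=1}^N\lambda_{\ell_s}^{N_s}\ \prod_F t_F^{\,(\out_C(F)-\nu\rho(F))/2}.
\end{equation}
If $\rho(F)=2$, $F$ has $v$ vertices, and $D$ dimers have both ends in $F$, then $\nu v=2D+\out_C(F)$. The weight of $F$ is therefore
\begin{equation}\label{inner}
t_F^{\,\nu(v/2-1)-D}.
\end{equation}
For $\nu=1$ this is the weight of an inner face in \cite{Sp,DF}.

For $0\le s\le N$, \emph{cut $s$} consists of the $n$ horizontal edges between columns $s$ and $s+1$. Cuts $0$ and $N$ are the edges at the terminals.

\begin{lemma}\label{single}
On $S$, the entry $\langle\sigma|M|\sigma'\rangle$ is the sum of $\wt(C)$ over the $1$-fold configurations that cover each $L_i$ exactly $\sigma_i$ times and each $R_i$ exactly $\sigma'_i$ times.
\end{lemma}

\begin{proof}
Consider one column, with a letter of color $b$, and let $\tau,\tau'\in\{0,1\}^n$ record the occupied edges of the cuts on its left and right. On a line that does not meet an occupied rung in this column, we have $\tau_i=\tau_i'$. An occupied rung ending at $\bullet_i$ forces $(\tau_i,\tau_i')=(1,0)$, and one ending at $\circ_i$ forces $(\tau_i,\tau'_i)=(0,1)$. In each case the state of the edge $\circ_i\bullet_i$ is determined. So the configurations of the column correspond to the nonzero entries of $1+e_b$ for a $V$-letter, and of $1+f_b$ for a $U$-letter. The configurations of $G$ thus correspond to the terms in the expansion of $\langle\sigma|M|\sigma'\rangle$.

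It remains to compare weights. Use upper signs for a $V$-letter and lower signs for a $U$-letter. By \eqref{UV}, the entry for column $s$ is
\[
t'^{\,\mp h_b(\tau)/2}\;(\lambda\sqrt\pi)^{N_s}\;t^{\pm h_b(\tau')/2}.
\]
If the rung ends at $\bullet_i$, the horizontal edges to the left and right of that vertex carry $1-\tau_i$ and $\tau_i'$ dimers. If it ends at $\circ_i$, they carry $\tau_i$ and $1-\tau'_i$ dimers. Summing over the two ends, the horizontal edges just left of the rung carry $1\mp h_b(\tau)$ dimers, and those just right of it carry $1\pm h_b(\tau')$. The former leave the face labeled $t'$, and the latter leave the face labeled $t$. Each of these two faces thus receives the exponent $\frac12$ per such dimer, and $-\frac12$ for the rung that bounds it.

The only other edges with exactly one endpoint in a face are the rungs of adjacent colors in the columns that it spans. Each of them contributes the exponent $\frac12$ when occupied, through its factor $\sqrt\pi$. This gives \eqref{weight}.
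\end{proof}

\subsection{Double dimers}

In a $2$-fold configuration, the edges of multiplicity one form disjoint loops and paths. The paths end at the terminals that are covered once. Let $\lp(C)$ be the number of loops; doubled edges are not counted. For $\nu=1$ put $\lp(C)=0$.

\begin{defn}\label{config}
For $\gamma,\gamma'\in W\omega$, let $\cC(\gamma,\gamma')$ be the set of $\nu$-fold configurations of $G$ that cover $L_i$ exactly $\gamma_i+\nu/2$ times and $R_i$ exactly $\gamma_i'+\nu/2$ times, and that satisfy, if $\nu=2$:
\begin{itemize}
\item[(i)] every loop has even length;
\item[(ii)] every path joins a left terminal to a right terminal.
\end{itemize}
\end{defn}

The next lemma takes the place of the Lindstr\"om--Gessel--Viennot lemma. Its proof uses the standard device of superimposing two matchings and exchanging them along paths, as in \cite{KW,Lam}.

\begin{lemma}\label{double}
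For every segment and all $\gamma,\gamma'\in W\omega$,
\[
\langle v_\gamma|M|v_{\gamma'}\rangle=\sum_{C\in\cC(\gamma,\gamma')}2^{\lp(C)}\wt(C).
\]
\end{lemma}

\begin{proof}
For $\nu=1$ this is Lemma \ref{single}. Let $\nu=2$. Call a terminal \emph{simple} if its coordinate in $\gamma$ or $\gamma'$ is zero. There are $k=n-a$ simple terminals on each side, and each has a sign $\eta$ from \eqref{vectors}.

By Lemma \ref{single}, the left side is a sum over ordered pairs $(C_1,C_2)$ of $1$-fold configurations whose union $C$ covers the terminals as prescribed. Such a pair contributes $2^{-k}\wt(C_1)\wt(C_2)=2^{-k}\wt(C)$, multiplied by the signs of the simple terminals covered by $C_1$.

Fix $C$. To split it into a pair, we assign the edges of each loop and each path alternately to $C_1$ and $C_2$. The choices are independent, so the sum over splittings is a product of one factor per component. An odd loop gives $0$ and an even loop gives $2$. A path whose ends have signs $\eta,\eta'$ gives
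\[
1+\eta\eta'\quad\text{if its length is odd},\qquad\eta+\eta'\quad\text{if its length is even}.
\]

Suppose that some path has both ends on the same side. By planarity, an innermost such path joins two consecutive simple terminals. Their signs are opposite, so this path gives $0$ whatever its length. Hence only configurations satisfying (i) and (ii) survive.

For these, planarity shows that the $j$th simple terminal from the bottom on the left is joined to the $j$th from the bottom on the right. So $\eta=\eta'$ for every path. The lowest path has $\eta=\eta'=1$, and gives $2$ whatever its length.

Any other path is separated from line $n$ by the lowest path, because line $n$ is the bottom boundary of the graph. It therefore contains no rung of color $n$. It starts with an edge from a terminal to a white vertex, alternates between white and black vertices, and ends with an edge from a black vertex to a terminal. Its length is odd, and it gives $1+\eta^2=2$. The $k$ paths together cancel the factor $2^{-k}$.
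\end{proof}

\begin{lemma}\label{distinct}
A configuration $C\in\cC(\gamma,\gamma')$ is determined by the exponents of the labels $t_F$ in $\wt(C)$.
\end{lemma}

\begin{proof}
Let $\gamma^{(s)}_i+\nu/2$ be the multiplicity of the edge of cut $s$ on line $i$. Then $\gamma^{(0)}=\gamma$ and $\gamma^{(s)}=\gamma^{(s-1)}\mp N_s\alpha_b$, where $b$ is the color of $\ell_s$ and signs are as in Lemma \ref{single}. So $N_1,\dots,N_s$ determine $C$ up to cut $s$.

Let $F$ be the face of color $b$ just left of the rung of $\ell_s$. The number of dimers leaving $F$ to the right of this rung is
\[
\nu\pm h_b(\gamma^{(s)})=\nu\pm h_b(\gamma^{(s-1)})-2N_s .
\]
All other contributions to $\out_C(F)$ depend only on $N_1,\dots,N_{s-1}$. The exponents therefore determine $N_1,N_2,\dots$ in turn.
\end{proof}

\subsection{The solution for general initial data}

We can now state the main result.

\begin{thm}\label{main}
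Let $T$ solve \eqref{tsys}, for instance the $T$-system of type $A_r$, $B_r$, $C_r$, $D_r$ or $G_2$, with initial data on an arbitrary stepped surface. Let $(p_0,q_0)$ be a vertex of color $a$ above the surface, and let $G$ be the graph of its shadow. Then
\begin{equation}\label{formula}
T_a(p_0^+,q_0^+)=\sqrt{t_Lt_R}\sum_{C\in\cC(\omega,\omega)}2^{\lp(C)}\wt(C).
\end{equation}
The terms $\sqrt{t_Lt_R}\,\wt(C)$ are pairwise distinct Laurent monomials, even when all $\lambda_\ell=1$. In particular, every nonzero coefficient of the solution is a power of $2$, equal to $1$ if $\nu=1$, and no initial value occurs with an exponent less than $-\nu$.
\end{thm}

\begin{proof}
The formula follows from Theorem \ref{matrix} and Lemma \ref{double}. Different faces correspond to different cells, so their labels are independent variables. The monomials are then distinct by Lemma \ref{distinct}. Their sum is a rational function of the $t_F$, hence is invariant under each formal substitution $\sqrt{t_F}\mapsto-\sqrt{t_F}$. So all exponents are integers. The lower bound follows from \eqref{weight}, since $\rho(F)\le2$.
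\end{proof}

\begin{remark}
A given value of the octahedron recurrence involves finitely many colors, so it is covered by $\Delta=A_{n-1}$ with $n$ large. Then $G$ is bipartite and $\nu=1$. For $\lambda_\ell=1$ we recover the dimer solution of \cite{Sp,DF}, drawn with additional bivalent vertices and forced edges. Single dimers also suffice for all nodes of $B_r$, the spin nodes of $D_r$, and the long nodes of $C_r$ and $G_2$.
\end{remark}

\begin{example}
In type $D_4$, take $a=2$ and a surface on which the shadow is
\[
V_2\,V_1V_3V_4\,V_2\ U_2\,U_1U_3U_4\,U_2 .
\]
Let the labels be $t_0,\dots,t_4$ in color $2$, and $x_c,y_c,z_c$ in the colors $c=1,3,4$. Put $X=x_1x_3x_4$ and define $Y,Z$ likewise. The first mutation gives $\theta=(t_1t_3+Y)/t_2$, and the recurrence then gives
\begin{align*}
T&=\frac1\theta\left(\frac{t_0\theta+X}{t_1}\cdot\frac{t_4\theta+Z}{t_3}+\prod_{c}\frac{x_cz_c+\theta}{y_c}\right)\\
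&=\frac{t_0t_4\theta+t_0Z+t_4X}{t_1t_3}+\frac{t_2XZ}{t_1t_3Y}+\frac{\theta^2+E_1\theta+E_2}{Y},
\end{align*}
where $E_1,E_2$ are the elementary symmetric functions of the three products $x_cz_c$. There are $17$ monomials. All have coefficient $1$, except for the term $2t_1t_3/t_2^2$. This term comes from the configuration that uses every rung once. Its only loop is the boundary of the face labeled $t_2$.
\end{example}

\section{$T$-systems with a wall}

\subsection{Reflection at the wall}

In this section we consider the systems \eqref{table} on the cells with $m\ge0$. We put $T=1$ on the cells with $m=0$, which are those meeting the diagonal $x=y$, and impose \eqref{tsys} for $p>q$. In type $A$ this problem was solved by networks in \cite{DFK}.

A \emph{half-word} is a list $\ell_1\ell_2\cdots$ in which each element of each $P_b$ occurs exactly once, either as a $U$-letter or as a $V$-letter. Among letters of equal or adjacent colors, we require that $U$-letters increase, that $V$-letters decrease, and that every $V$-letter be smaller than every $U$-letter. In each color, a half-word describes a staircase that starts at the diagonal cell separating the $V$-letters from the $U$-letters. Initial data on these staircases determine the solution, as in Section \ref{initial}.

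The part $m\ge0$ of any stepped surface is described by a half-word. To see this, take a word and delete in each color the letters that precede the diagonal cell. An element $p$ survives as a $U$-letter exactly when $(p,p)$ is above the surface, so the last requirement follows from Definition \ref{stepped}.

The moves (M1) and (M2), Lemma \ref{flat}, and the proof of Theorem \ref{matrix} apply unchanged to half-words. There is one new move, analogous to the reflections of \cite{SW}:
\begin{itemize}
\item[(M3)] if $\ell_1$ is a $U$-letter, turn it into a $V$-letter.
\end{itemize}
It replaces one diagonal cell by the next, so it changes no label. It replaces the first matrix $U_b(1,t,1)$ by $V_b(1,t,1)$.

\begin{lemma}\label{reflect}
If $h_b(\gamma)\ge0$, then $\langle v_\gamma|\,V_b(1,t,1)=\langle v_{s_b\gamma}|\,U_b(1,t,1)$.
\end{lemma}

\begin{proof}
In the group $SL_2$ of color $b$,
\[
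V_b(1,t,1)=\begin{pmatrix}1&0\\t&1\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}U_b(1,t,1).
\]
By Lemma \ref{extremal}, $v_\gamma$ is a highest weight vector of weight $k=h_b(\gamma)$ for this group. So the first factor fixes $\langle v_\gamma|$, and the transpose of the second sends $v_\gamma$ to $f_b^kv_\gamma/k!=v_{s_b\gamma}$.
\end{proof}

\subsection{Dimer formulation}

Let $w_0$ be the longest element of $W$ and put $\omega^-=w_0\omega$. There is a color $a^*$ such that $h_b(\omega^-)=-\delta_{b,a^*}$. We use the following known fact.

\begin{lemma}\label{reduced}
For each system in \eqref{table} and each $y\notin\Z$, list the elements of the sets $P_b$ that lie in $(y-H,y)$ in weakly decreasing order. Their colors form a reduced word for $w_0$.
\end{lemma}

In types $A$ and $D$ this is the classical property of bipartite Coxeter elements \cite[Ch.~V, \S6, Ex.~2]{Bou}. In the other three types the list is a reading of a twisted Auslander--Reiten quiver; see \cite{OS} and \cite[\S3]{FO}. (In those cases the word has as many letters as $\Delta$ has positive roots. Up to a diagram automorphism, its product is the $(H/2)$th power of a twisted Coxeter element, and this power is $-1$.)

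Fix a half-word, and a vertex $(p_0,q_0)$ of color $a$ above the surface with $p_0>q_0$. Then $p_0$ is a $U$-letter, and $q_0$ occurs before it, with either type. If $q_0$ is a $U$-letter, read the $U$-letters $q_0,q_1,q_2,\dots$ from $q_0$ leftwards. Let $b_i$ be the color of $q_i$, and put
\[
\omega^{[0]}=\omega,\qquad\omega^{[i+1]}=s_{b_i}\omega^{[i]} .
\]
Stop at the first $q_k$ for which $\omega^{[k+1]}=\omega^-$, or at the leftmost $U$-letter $q_k$ if this never happens.

The shadow always ends with $p_0$, and $t_R$ is the label of color $a$ at its right end. Its beginning, a weight $\gamma$, and a label $t_L$ are defined as follows.
\begin{itemize}
\item[(a)] If $q_0$ is a $V$-letter, the shadow begins with $q_0$, $\gamma=\omega$, and $t_L$ is as before.
\item[(b)] If the reading does not reach $\omega^-$, the shadow begins with $\ell_1$, $\gamma=\omega^{[k+1]}$, and $t_L=1$.
\item[(c)] If the reading reaches $\omega^-$, the shadow begins with $q_k$, $\gamma=\omega^-$, and $t_L$ is the label of color $a^*$ at its left end.
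\end{itemize}

\begin{lemma}\label{reading}
In cases \textup{(b)} and \textup{(c)}, $h_{b_i}(\omega^{[i]})\ge0$ for $0\le i\le k$.
\end{lemma}

\begin{proof}
Write $\ell\preceq\ell'$ if there is an increasing chain of letters from $\ell$ to $\ell'$ in which successive colors are equal or adjacent. If $\ell$ is a $U$-letter and $\ell\prec\ell'$, then $\ell'$ is a $U$-letter and lies to the right of $\ell$.

We compare with a reference reading, which goes through all letters of value at most $q_0$ in weakly decreasing order, starting with $q_0$. Apply the corresponding reflections to $\omega$. For a letter $\ell$ of color $b$, let $\kappa(\ell)$ be the value of $h_b$ on the current weight just before $\ell$ is read. Put $\kappa=0$ on letters larger than $q_0$. By Lemma \ref{reduced}, we have $\kappa\ge0$ up to and including a letter $\ell_*$ at which $\omega^-$ is first reached. This letter has color $a^*$.

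Reading $\ell$ subtracts $\kappa(\ell)\alpha_b$ from the weight, and this affects $h_c$ only if $c$ is equal or adjacent to $b$. Induction starting from $h_c(\omega)=\delta_{ac}$ shows that $\kappa(\ell)\ne0$ implies $\ell\preceq q_0$. The same induction, run in both directions from $h_c(\omega^-)=-\delta_{c,a^*}$, shows that such a letter satisfies $\ell\succ\ell_*$ if it is read before $\ell_*$, and $\ell\prec\ell_*$ if it is read after $\ell_*$.

Return to the half-word. Among the letters with $\kappa\ne0$ and color equal or adjacent to $b_i$, those read before $q_i$ are exactly those larger than $q_i$. The same holds in the reference reading. By induction on $i$, we get $h_{b_i}(\omega^{[i]})=\kappa(q_i)$. (If $q_i>q_0$, then $b_i\ne a$ and both sides are zero.)

Suppose that $\kappa(q_i)<0$. Then $q_i\prec\ell_*\preceq q_0$, so $\ell_*=q_j$ for some $j<i$. The letters with $\kappa\ne0$ among $q_0,\dots,q_j$ are exactly those that are $\succeq\ell_*$. Hence $\omega^{[j+1]}=\omega^-$, and the reading stops before $q_i$. This is a contradiction.
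\end{proof}

\begin{thm}\label{wall}
For the $T$-systems of types $A_r$, $B_r$, $C_r$, $D_r$ and $G_2$ with a wall, and for initial data on any half-word,
\[
T_a(p_0^+,q_0^+)=\sqrt{t_Lt_R}\sum_{C\in\cC(\gamma,\omega)}2^{\lp(C)}\wt(C),
\]
where the configurations are taken on the graph of the shadow.
\end{thm}

\begin{proof}
By Lemma \ref{double}, we must show that the value $T$ on the left equals $\sqrt{t_Lt_R}\,\langle v_\gamma|M|v_\omega\rangle$, where $M$ is the matrix of the shadow. Case (a) is Theorem \ref{matrix}.

In case (b), bring $q_k$ to the front by (M1) and (M2), and apply (M3). Do the same with $q_{k-1},\dots,q_0$. Put $M_{k+1}=M$, and let $M_i$ be the matrix of the initial segment ending with $p_0$ after $q_i$ has been treated. Lemmas \ref{flat}, \ref{reflect} and \ref{reading} give
\[
\langle v_{\omega^{[i]}}|M_i=\langle v_{\omega^{[i+1]}}|M_{i+1}.
\]
The last half-word begins with the $V$-letter $q_0$, whose left label is $1$. By case (a),
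\[
T=\sqrt{t_R}\,\langle v_\omega|M_0|v_\omega\rangle=\sqrt{t_R}\,\langle v_\gamma|M|v_\omega\rangle .
\]

In case (c), first use the same procedure to turn all $U$-letters to the left of $q_k$ into $V$-letters. This does not affect the shadow or its labels. The argument of case (b) now gives $T=\sqrt{t_R}\,\langle v_{\omega^-}|M'M|v_\omega\rangle$, where $M'$ is the product of the $V$-matrices preceding the shadow. By Lemma \ref{extremal}, $\langle v_{\omega^-}|e_b=0$ for all $b$. So each $V_b$ multiplies $\langle v_{\omega^-}|$ by $(t'/t)^{\delta_{b,a^*}/2}$, and the product telescopes to $\sqrt{t_L}$.
\end{proof}

\subsection{Application to $q$-characters}

To a letter $\ell$ of color $b$ and value $p$, attach the variable $Y_\ell=Y_{\bar b,-p}$, in the notation of \cite{HL}. To the cell of color $b$ containing $(x,y)$, attach the Kirillov--Reshetikhin module whose highest monomial is the product of the $Y_\ell$ over the letters of color $b$ between $y$ and $x$. Up to a shift of the spectral parameter, every Kirillov--Reshetikhin module of the untwisted quantum affine algebra arises in this way.

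We use two known results. First, the $q$-characters of these modules solve the $T$-system with a wall \cite{Na,He}. Second, fix $y_0\notin\Z$ and delete from the $q$-characters all monomials that involve a letter smaller than $y_0$. The truncated characters still solve the system on the cells that meet $y\ge y_0$, and on the cells that meet $y=y_0$ they reduce to the highest monomials \cite[\S3.2]{HL}.

Let $K$ be the module of the cell $(p_0^+,q_0^+)$ of color $a$, with $p_0>q_0$. List all letters in weakly increasing order and regard them as $U$-letters. By Lemma \ref{reduced}, the reading from $q_0$ reaches $\omega^-$. Let $\ell_1\cdots\ell_N$ be the shadow given by rule (c), and let $b(s)$ be the color of $\ell_s$. For a configuration $C$, let $\gamma^{(s)}$ be its weight on cut $s$, as in the proof of Lemma \ref{distinct}.

\begin{cor}\label{qchar}
In types $A_r$, $B_r$, $C_r$, $D_r$ and $G_2$,
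\[
\chi_q(K)=\sum_{C\in\cC(\omega^-,\omega)}2^{\lp(C)}\prod_{s=1}^N Y_{\ell_s}^{\,h_{b(s)}(\gamma^{(s-1)})+N_s},
\]
and distinct configurations give distinct monomials. In particular, the multiplicity of every monomial of $\chi_q(K)$ is a power of $2$.
\end{cor}

\begin{proof}
Choose $y_0$ smaller than all letters of the shadow and all letters occurring in $\chi_q(K)$. Take a half-word that begins with the part of our list from $y_0$ to $p_0$. For this half-word, the proof of Theorem \ref{wall} uses only cells that meet $y\ge y_0$, so it applies to the truncated characters. Across a letter $\ell$ of this initial part, the label changes from $t$ to $t'=tY_\ell$.

Let $\Lambda=\prod_c t_c^{h_c/2}$, where the $t_c$ are the current labels on the left of $\ell$, and define $\Lambda'$ likewise on its right. If $\ell$ has color $b$, then $\Lambda f_b\Lambda^{-1}=t^{-1}\sqrt\pi f_b$ and $\Lambda'=\Lambda Y_\ell^{h_b/2}$. Therefore
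\[
U_b(t,t',\pi)=\Lambda\;Y_\ell^{h_b/2}(1+f_b)\,Y_\ell^{h_b/2}\;\Lambda'^{-1}.
\]
In the product $M$ the intermediate factors $\Lambda$ cancel. The two outer ones give $(t_Lt_R)^{-1/2}$, which cancels the prefactor in Theorem \ref{wall}. In the term of a configuration $C$, the exponent of $Y_{\ell_s}$ is then the average of $h_{b(s)}(\gamma^{(s-1)})$ and $h_{b(s)}(\gamma^{(s)})$. This equals $h_{b(s)}(\gamma^{(s-1)})+N_s$. These exponents determine $N_1,N_2,\dots$ in turn, hence $C$.
\end{proof}

\section{Discussion and conclusion}

We have shown that the dimer solution of the $T$-system is not special to type $A$. One family of planar graphs, with the face weights \eqref{weight}, solves the systems of all classical types and of $G_2$, with or without a wall. The fork of the diagram $D_n$ appears as two colors of rungs in the last strip, and two layers of dimers suffice in every rank.

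Several features of the answer have precedents. The factor $2$ per loop occurs in the solution of the hexahedron recurrence \cite{KP} and in cluster algebras of finite type $D$ \cite{MW}. Condition (i) of Definition \ref{config} resembles the parity conditions that Nakai and Nakanishi obtain by folding paths \cite{NN}. We have not constructed a bijection between their tableaux and the configurations of Corollary \ref{qchar} with a binary choice on each loop. Expressions of $q$-characters through generalized minors also appear in \cite{FL}.

The types $E_6$, $E_7$, $E_8$ and $F_4$ remain open. The connection \eqref{UV} makes sense for their simply-laced diagrams, with $1+zf_b$ and $1+ze_b$ replaced by exponentials, and the proof of Theorem \ref{matrix} carries over. What is missing is a replacement for Lemma \ref{double}. It would also be natural to treat the quantum $T$-systems, where we expect each loop to carry a quantum integer $[2]$ in place of $2$.

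\end{document}
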